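\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=2.2cm,bottom=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{question}{Open question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title[Which nonlocal functionals characterize the Sobolev norms?]
{Which nonlocal functionals characterize the Sobolev norms and the total variation?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider arbitrary nonlocal functionals with a radial kernel that is
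nondecreasing in the increments of the function. No convexity, homogeneity or
growth condition is imposed. We compute their $\Gamma$-limits, up to
dimensional constants, by a one-dimensional recursion. This gives necessary and
sufficient conditions for such functionals to control the Sobolev norms or the
total variation, to yield compactness, and to recognize constant functions. The
conditions are made explicit for level set functionals with an arbitrary
monotone threshold. In dimension one a mild regularity assumption on the kernel
is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many nonlocal functionals are known to characterize the Sobolev norms and the
total variation, and some very similar ones are known not to. In this paper we
give a criterion that separates the two cases. We first recall the examples.

Throughout, $N\ge1$ and $1\le p<\infty$. For $u\in L^p(\mR^N)$, put
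\[
\Phi(u)=\int_{\mR^N}|\nabla u|^p\,dx\quad\text{if }p>1,
\qquad \Phi(u)=|Du|(\mR^N)\quad\text{if }p=1,
\]
with the value $+\infty$ outside $W^{1,p}$, respectively $BV$. Put also
$K_{N,p}=\int_{\mS^{N-1}}|\sigma_1|^p\,d\sigma$. The first example is convex
\cite{BBM,Brezis,Davila}.

\begin{theorem}[Bourgain, Brezis, Mironescu; D\'avila]\label{thm-BBM}
Let $\rho_n\ge0$ satisfy $\int_0^\infty\rho_n(h)h^{N-1}dh=1$, and
$\int_\delta^\infty\rho_n(h)h^{N-1}dh\to0$ for every $\delta>0$. Then, for every
$u\in L^p(\mR^N)$,
\[
\lim_{n\to\infty}\iint\frac{|u(x)-u(y)|^p}{|x-y|^p}\,\rho_n(|x-y|)\,dx\,dy
=K_{N,p}\Phi(u).
\]
\end{theorem}

Ponce \cite{Ponce} proved that the $\Gamma$-limit is the same. The second example
is not convex. For $\gamma\ne0$, Brezis, Seeger, Van Schaftingen, and Yung
\cite{BSVY} studied
\[
\Phi_\lambda(u)=\iint_{|u(x)-u(y)|>\lambda|x-y|^{1+\gamma/p}}
\lambda^p|x-y|^{\gamma-N}\,dx\,dy,
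\]
where $\lambda\to\infty$ if $\gamma>0$ and $\lambda\to0$ if $\gamma<0$. The cases
$\gamma=-p$ and $\gamma=N$ go back to \cite{Ng06} and \cite{BVY}. The delicate
question is whether
\begin{equation}\label{eq-liminf}
\liminf\Phi_\lambda(u)\ge c\,\Phi(u)\quad\text{for all }u\in L^p(\mR^N).
\end{equation}
It was settled one range at a time. The answer is positive for $\gamma=-p$
(Bourgain and Nguyen \cite{BN06}), for $\gamma>0$ (Gobbino and Picenni
\cite{GP}), for $-p\le\gamma\le-1$ (Nguyen \cite{Ng25}), and for $\gamma<-p$
(Picenni \cite{Picenni}). It is negative for $-1<\gamma<0$, where Nguyen
\cite{Ng25} showed that the $\Gamma$-limit is zero. The $\Gamma$-convergence to a
multiple of $\Phi$, known for $\gamma=-p$ \cite{Ng11,AGMP} and conjectured in
general in \cite{Ng25}, was recently established by Lin, Yang, Yang, Yuan, and
Zhang \cite{LYYYZ}. Versions of \eqref{eq-liminf} on metric measure spaces are
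given in \cite{DHYYZ}.

Other nonconvex families were treated in \cite{Ng08,BN18}. Still others, proposed
by De Giorgi and studied by Gobbino \cite{Gobbino}, converge to the Mumford--Shah
functional instead of $\Phi$. For a single functional, the analogous problem is
that of Brezis \cite{Brezis}: when does finite energy force a function to be
constant? See \cite{Ignat} for a class of nonconvex kernels.

All these functionals have the form
\begin{equation}\label{eq-E}
E(u)=\iint_{\mR^N\times\mR^N}
\frac{W\big(|x-y|,\,|u(x)-u(y)|\big)}{|x-y|^{N-1}}\,dx\,dy .
\end{equation}
To our knowledge, the available lower bounds rely on convexity, on growth
conditions from below as in \cite{AABPT}, or on a special algebraic form of $W$.
One is thus led to ask, for an \emph{arbitrary} sequence of kernels that are
nondecreasing in the second variable, what the limit is and when it controls
$\Phi$.

We answer this question. Up to constants, the only way to lower the energy is to
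replace a transition by a monotone, one-dimensional, Cantor-type profile, and the
best such profile is given by an explicit recursion. The results are stated in
Section~\ref{sec-results} and proved in
Sections~\ref{sec-lower}--\ref{sec-threshold}. In Section~\ref{sec-Gamma} we
deduce a $\Gamma$-convergence theorem without pointwise lower bounds on the
kernels. Our estimates hold up to constants. In particular, they do not give the
value of the constant in the $\Gamma$-limit of $\Phi_\lambda$.

The idea of bounding a nonlocal functional from below by a sum over dyadic
subintervals of a segment is due to Gobbino and Picenni \cite{GP}, following
\cite{Gobbino}. The new point is that this loses only a constant for every
kernel. The splitting used in Lemma~\ref{lem-fund} is in the spirit of Frostman's
lemma. The stopping times of Section~\ref{sec-threshold} are close to those of
\cite{GP,Picenni}, and the use of a cell problem in Section~\ref{sec-Gamma}
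follows \cite{Ng11}.

\section{Characterizations of the Sobolev norms and the total variation}
\label{sec-results}

A \emph{kernel} is a Borel function $W:(0,\infty)\times[0,\infty)\to[0,\infty]$
such that $W(h,0)=0$ and $W(h,\cdot)$ is nondecreasing for every $h$. When $N=1$,
and only then, we also require all kernels to satisfy, with a common constant
$A\ge1$,
\begin{equation}\label{eq-R}
W(h,t)\le A\,W(h',At)\quad\text{whenever }h\le h'\le 6h .
\end{equation}
The kernels of $\Phi_\lambda$ satisfy \eqref{eq-R}. Unless stated otherwise, $C$
denotes a constant depending only on $N$ and $p$, and on $A$ if $N=1$.

For $j\in\mZ$, set
\[
\ell_j=2^{-j},\qquad \psi_j(t)=\ell_j\int_{\ell_j/2}^{\ell_j}W(h,t)\,dh .
\]
A dyadic interval $I$ has \emph{generation} $j=j(I)$ if $|I|=\ell_j$. A
\emph{cascade of mass $s$ on $[0,\ell_k]$} is a family of numbers $m_I\ge0$,
indexed by the dyadic subintervals of $[0,\ell_k]$, such that $m_{[0,\ell_k]}=s$
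and $m_I=m_{I'}+m_{I''}$ when $I',I''$ are the halves of $I$. Its \emph{cost} is
$\sum_I\psi_{j(I)}(m_I)$. We define
\[
V_k(s)=\text{the infimum of the costs of the cascades of mass $s$ on }[0,\ell_k].
\]
The function $V_k$ is nondecreasing, vanishes at $0$, does not depend on $N$, and
obeys
\[
V_k(s)=\psi_k(s)+\inf_{0\le a\le s}\big(V_{k+1}(a)+V_{k+1}(s-a)\big).
\]
With it we associate a functional that involves a single length scale:
\begin{equation}\label{eq-G}
G_k(u)=\ell_k^{-N-1}\iint_{|x-y|<\ell_k}V_k\big(|u(x)-u(y)|\big)\,dx\,dy .
\end{equation}

\begin{theorem}\label{thm-lower}
For every kernel, every measurable $u:\mR^N\to\mR$, and every $k\in\mZ$,
\[
G_k(u/C)\le C\,E(u).
\]
\end{theorem}

The next result shows that this inequality loses nothing but constants. A
sequence of kernels $(W_n)$ is called \emph{concentrating} if
\begin{equation}\label{eq-conc}
\lim_{n\to\infty}\int_\delta^\infty W_n(h,T)\,dh=0\quad\text{for all }\delta,T>0 .
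\end{equation}
This is the analogue of the last condition on $\rho_n$ in Theorem~\ref{thm-BBM}.
We write $E_n$, $\psi_{n,j}$, $V_{n,k}$ for the objects attached to $W_n$, and set
\[
V_k^-=\liminf_{n\to\infty}V_{n,k},\qquad V_k^+=\limsup_{n\to\infty}V_{n,k}.
\]
Let $G_k^\pm$ be given by \eqref{eq-G} with $V_k^\pm$ in place of $V_k$. Finally,
let $E^-(u)$ and $E^+(u)$ be the infima of $\liminf E_n(u_n)$ and of
$\limsup E_n(u_n)$ over all sequences $u_n\to u$ in $L^p(\mR^N)$. These are the
lower and upper $\Gamma$-limits. Both are lower semicontinuous in $L^p(\mR^N)$.

\begin{theorem}\label{thm-main}
Let $(W_n)$ be concentrating. Then, for every $u\in L^p(\mR^N)$,
\[
C^{-1}\sup_{k}G_k^-(u/C)\le E^-(u)\le E^+(u)\le C\liminf_{k\to\infty}G_k^+(Cu).
\]
\end{theorem}

By Helly's theorem, every subsequence has a further subsequence along which
$V_k^-=V_k^+$ for all $k$. The two ends of this chain then differ only by
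constants.

Here are the announced criteria.

\begin{theorem}\label{thm-criteria}
Let $(W_n)$ be concentrating.
\begin{enumerate}
\item[$i)$] There is $c>0$ such that
\begin{equation}\label{eq-Sob}
\liminf_{n\to\infty}E_n(u_n)\ge c\,\Phi(u)
\quad\text{whenever }u_n\to u\text{ in }L^p(\mR^N)
\end{equation}
if and only if there is $c'>0$ such that
\begin{equation}\label{eq-crit}
V_0^-(s)\ge c's^p\quad\text{for all }s>0 .
\end{equation}
\item[$ii)$] Every sequence $(u_n)$ that is bounded in $L^\infty$, is supported in
a fixed ball, and satisfies $\sup_nE_n(u_n)<\infty$ is relatively compact in
$L^1(\mR^N)$ if and only if
\begin{equation}\label{eq-comp}
\lim_{k\to\infty}2^kV_k^-(s)=\infty\quad\text{for all }s>0 .
\end{equation}
\end{enumerate}
Moreover, let $W$ be a single kernel with $\int_\delta^\infty W(h,T)\,dh<\infty$
for all $\delta,T>0$.
\begin{enumerate}
\item[$iii)$] Every measurable $u$ with $E(u)<\infty$ is constant almost
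everywhere if and only if $V_0(s)=\infty$ for all $s>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Taking $u_n=u$ in \eqref{eq-Sob}, we see that \eqref{eq-crit} implies the
analogue of \eqref{eq-liminf}. Thus $\liminf E_n(u)<\infty$ forces
$u\in W^{1,p}$ if $p>1$, and $u\in BV$ if $p=1$.
\end{remark}

We next compute $V_k$. If $W(h,\cdot)$ is convex, the best cascade always splits
the mass evenly, which corresponds to an affine function. If $W(h,\cdot)$ is
concave, the best cascade sends all the mass along one branch, which corresponds
to a jump. More generally, let
\[
R_k(s)=\inf\Big\{\sum_{j\ge k}\frac{\psi_j(z_j)}{z_j}\ ;\ \
\frac s2\le z_k\le s,\quad \frac{z_j}2\le z_{j+1}\le z_j\Big\}.
\]
This is the least cost per unit height of a homogeneous Cantor function, one
whose nonzero increments at scale $\ell_j$ all have size about $z_j$.

\begin{proposition}\label{pro-Cantor}
For every kernel, $V_k(s/2)\le2sR_k(s)$. If $W(h,t/2)\le\alpha W(h,t)$ for some
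$\alpha<1$ and all $h,t$, then also
\[
sR_k(s)\le\frac{2}{1-\alpha}\,V_k(s).
\]
\end{proposition}

Level set functionals do not satisfy this last assumption, and we treat them
directly. Let $\theta_n$ be a monotone $C^1$ bijection of $(0,\infty)$, and set
\begin{equation}\label{eq-thr}
E_n(u)=\iint_{|u(x)-u(y)|>|x-y|\,\theta_n(|x-y|)}
\frac{\big|(\theta_n^p)'(|x-y|)\big|}{|x-y|^{N-1}}\,dx\,dy .
\end{equation}
The weight is the one for which $\int_0^\infty W_n(h,\xi h)\,dh=\xi^p$ for all
$\xi\ge0$. We assume one of the following, each of which implies \eqref{eq-conc}:
\begin{itemize}
\item[(D)] all $\theta_n$ are decreasing, and $\theta_n(h)\to0$ for every $h$;
\item[(I)] all $\theta_n$ are increasing, and $\theta_n(h)\to\infty$ for every $h$.
\end{itemize}
In case (I), put
\[
\kappa_n(r)=\frac1{r\theta_n(r)}\int_0^r h\,(\theta_n^p)'(h)\,dh,\qquad
\cK_n(a,b)=\inf\{\kappa_n(r);\ \theta_n(r)\ge a,\ r\theta_n(r)\le b\}.
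\]

\begin{theorem}\label{thm-threshold}
Let $E_n$ be given by \eqref{eq-thr}.
\begin{enumerate}
\item[$i)$] If $p>1$ and $u\in W^{1,p}(\mR^N)$, then $E_n(u)\to K_{N,p}\Phi(u)$.
\item[$ii)$] In case {\rm(D)}, let $J=\liminf_n\int_0^1\theta_n^p\,dh$. Then
\eqref{eq-Sob} holds for some $c>0$ if and only if $J=\infty$, and
\eqref{eq-comp} holds if and only if $J>0$. If $\int_0^1\theta_n^p\,dh\to J$, then
$E^-(u)$ and $E^+(u)$ are comparable, up to a factor $C$, to
\begin{equation}\label{eq-MS}
\sup_k\ \ell_k^{-N-1}\iint_{|x-y|<\ell_k}
\min\Big\{\frac{|u(x)-u(y)|^p}{\ell_k^{\,p-1}},\,J\Big\}\,dx\,dy .
\end{equation}
\item[$iii)$] In case {\rm(I)}, \eqref{eq-Sob} holds for some $c>0$ if and only if
there is $c'>0$ such that
\begin{equation}\label{eq-K}
\liminf_{n\to\infty}\cK_n(a,b)\ge c'a^{p-1}\quad\text{for all }a,b>0 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The choice $\theta_n(h)=\lambda_nh^{\gamma/p}$ gives
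$E_n=|\gamma|\Phi_{\lambda_n}$. For $\gamma>0$ one has
$\kappa_n=\frac{\gamma}{1+\gamma}\theta_n^{p-1}$. For $\gamma\le-1$ one has
$J=\infty$, and for $-1<\gamma<0$ one has $J=0$. This recovers all the answers to
\eqref{eq-liminf} recalled in the introduction. More generally, if
$\theta_n=\lambda_n\theta$ with $\theta$ decreasing and $\lambda_n\to0$, then
\eqref{eq-Sob} holds exactly when $\theta\notin L^p(0,1)$, and otherwise the
$\Gamma$-limit is zero.
\end{remark}

\begin{remark}
The case $0<J<\infty$ describes the transition at $\gamma=-1$. It occurs for
$\theta_n(h)=\lambda_nh^{\gamma_n/p}$ with $\gamma_n\downarrow-1$ and
$\lambda_n^p=J(1+\gamma_n)$. For $p=2$, the integrals in \eqref{eq-MS} are finite
difference approximations of the Mumford--Shah functional, of the type studied in
\cite{Gobbino}.
\end{remark}

\section{Proof of Theorem \ref{thm-lower}}\label{sec-lower}

\subsection{A fundamental lemma}

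\begin{lemma}\label{lem-fund}
Let $f:[0,\ell_k]\to\mR$ be any function, and put $\delta_I=|f(b)-f(a)|$ for each
dyadic interval $I=[a,b]\subset[0,\ell_k]$. Then
\[
V_k\big(|f(\ell_k)-f(0)|\big)\le\sum_I\psi_{j(I)}(\delta_I).
\]
\end{lemma}

\begin{proof}
We construct a cascade with $m_I\le\delta_I$ for all $I$, starting from
$m_{[0,\ell_k]}=\delta_{[0,\ell_k]}$. Suppose that $m_I\le\delta_I$, and let
$I',I''$ be the halves of $I$. Since $\delta_I\le\delta_{I'}+\delta_{I''}$, we can
write $m_I=m_{I'}+m_{I''}$ with $0\le m_{I'}\le\delta_{I'}$ and
$0\le m_{I''}\le\delta_{I''}$. The conclusion follows because each $\psi_j$ is
nondecreasing.
\end{proof}

\subsection{Proof of Theorem \ref{thm-lower}}

For $h>0$ and a nondecreasing $\varphi:[0,\infty)\to[0,\infty]$, set
\[
D(u,h,\varphi)=\int_{\mS^{N-1}}\int_{\mR^N}
\varphi\big(|u(x+h\sigma)-u(x)|\big)\,dx\,d\sigma .
\]
In polar coordinates, $E(u)=\int_0^\infty D(u,r,W(r,\cdot))\,dr$. Suppose that
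some vector of length $h$ is the sum of two vectors of lengths $r$ and $r'$. Use
$\varphi(|a+b|)\le\varphi(2|a|)+\varphi(2|b|)$, integrate in $x$, and average over
the orthogonal group. This gives
\begin{equation}\label{eq-two}
D(u,h,\varphi)\le D(2u,r,\varphi)+D(2u,r',\varphi).
\end{equation}

Fix $0<h\le\ell_k$, and let $h_j=2^{k-j}h\le\ell_j$ for $j\ge k$. Apply
Lemma~\ref{lem-fund} to $f(t)=u(x+th\sigma/\ell_k)$ and integrate in $x$ and
$\sigma$. There are $2^{j-k}$ intervals of generation $j$, so
\begin{equation}\label{eq-tree}
D(u,h,V_k)\le\sum_{j\ge k}2^{j-k}D(u,h_j,\psi_j).
\end{equation}

Assume that $N\ge2$. If $r\ge\ell_j/2$, a vector of length $h_j$ is the sum of two
vectors of length $r$. By \eqref{eq-two},
\[
D(u,h_j,\psi_j)=\ell_j\int_{\ell_j/2}^{\ell_j}D(u,h_j,W(r,\cdot))\,dr
\le2\ell_j\int_{\ell_j/2}^{\ell_j}D(2u,r,W(r,\cdot))\,dr .
\]

Assume that $N=1$. We write $h_j=(r+h_j)-r$ and average \eqref{eq-two} over
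$r\in(\ell_j,2\ell_j)$. By \eqref{eq-R},
$\psi_j(t)\le\frac12A\ell_j^2\,W(r,At)$ for $r\in(\ell_j,3\ell_j)$. Therefore
\[
D(u,h_j,\psi_j)\le\frac2{\ell_j}\int_{\ell_j}^{3\ell_j}D(2u,r,\psi_j)\,dr
\le A\ell_j\int_{\ell_j}^{3\ell_j}D(2Au,r,W(r,\cdot))\,dr .
\]

In both cases the intervals of integration have bounded overlap, and
$2^{j-k}\ell_j=\ell_k$. Hence \eqref{eq-tree} yields
$D(u,h,V_k)\le C\ell_kE(Cu)$. Multiplying by $\ell_k^{-N-1}h^{N-1}$ and
integrating over $h\in(0,\ell_k)$, we obtain $G_k(u)\le CE(Cu)$. It remains to
replace $u$ by $u/C$. \qed

\section{Proof of Theorem \ref{thm-main}}\label{sec-upper}

Denote by $E^r(v)$ the part of the integral \eqref{eq-E} over $\{|x-y|<r\}$. If
$|v|\le T$ and $v$ vanishes outside a set $Z$, then
\begin{equation}\label{eq-far}
E(v)\le E^r(v)+2|\mS^{N-1}|\,|Z|\int_r^\infty W(h,2T)\,dh .
\end{equation}

\subsection{A useful lemma}

The following lemma turns a cascade into a function.

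\begin{lemma}\label{lem-profile}
Let $k\in\mZ$, $s\ge0$, $\eps>0$, $\Lambda\in\mN$, and $M=2\Lambda+1$. There is a
nondecreasing function $\chi$, equal to $0$ on $(-\infty,0]$ and to $s$ on
$[\ell_k,\infty)$, with the following property. If $d:\mR^N\to\mR$ is
$\Lambda$-Lipschitz and $|d^{-1}(B)|\le\omega|B|$ for every Borel set
$B\subset[-\Lambda\ell_k,(\Lambda+1)\ell_k]$, then
\[
E^{\ell_k}(\chi\circ d)\le|\mS^{N-1}|\,\omega M\big(V_k(Ms)+\eps\big).
\]
\end{lemma}

\begin{proof}
Take a cascade of mass $Ms$ on $[0,\ell_k]$ with cost at most $V_k(Ms)+\eps$. Put
$m_I=0$ for the dyadic intervals of generation $j\ge k$ not contained in
$[0,\ell_k]$. Define $\chi$ at the dyadic rationals by $\chi(0)=0$ and
$\chi(b)-\chi(a)=m_{[a,b]}/M$, and extend it to a nondecreasing function on $\mR$.

Let $j\ge k$ and $\ell_j/2<h\le\ell_j$. If $t$ lies in an interval $I$ of
generation $j$, then $[t-\Lambda h,t+\Lambda h]$ is covered by the $M$ consecutive
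intervals of generation $j$ centered at $I$. So
$\chi(t+\Lambda h)-\chi(t-\Lambda h)$ is at most the largest of their masses. It
follows that
\[
\int_\mR W\big(h,\chi(t+\Lambda h)-\chi(t-\Lambda h)\big)\,dt
\le M\ell_j\sum_{j(I)=j}W(h,m_I).
\]
The integrand vanishes outside $[-\Lambda\ell_k,(\Lambda+1)\ell_k]$. At $t=d(x)$,
it bounds $W(h,|\chi(d(x+h\sigma))-\chi(d(x))|)$ for every $\sigma$. Hence
\[
D(\chi\circ d,h,W(h,\cdot))\le|\mS^{N-1}|\,\omega M\ell_j\sum_{j(I)=j}W(h,m_I).
\]
Integrate over $h\in(\ell_j/2,\ell_j)$ and sum over $j\ge k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

\noindent\emph{Step 1: the lower bound.}
Let $u_n\to u$ in $L^p$. Pass to a subsequence that attains $\liminf E_n(u_n)$ and
converges almost everywhere. For almost every $(x,y)$ we have
$|u_n(x)-u_n(y)|\ge|u(x)-u(y)|/2$ for large $n$. Theorem~\ref{thm-lower} and
Fatou's lemma give $G_k^-(u/2C)\le C\liminf E_n(u_n)$.

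\medskip
\noindent\emph{Step 2: an approximation.}
The functions $\operatorname{sgn}(u)\min\{(|u|-\eps)_+,1/\eps\}$ converge to $u$
in $L^p$, and their increments do not exceed those of $u$. Since $E^+$ is lower
semicontinuous, it suffices to prove the upper bound when $u$ is bounded and
$|\{u\ne0\}|<\infty$.

Fix $k$, and put $L=\ell_k$ and $\rho=L/(2N)$. Partition $\mR^N$ into a grid of
cubes $Q$ with side $\rho$ and centers $x_Q$. Let $Q(x)$ be the cube containing
$x$. Write $Q\sim Q'$ if the closures of $Q$ and $Q'$ meet. Let $c_Q$ be a median
of $u$ in $Q$, and set
\[
s_Q=\max_{Q'\sim Q}|c_Q-c_{Q'}| .
\]
Only finitely many $c_Q$ and $s_Q$ are nonzero. If $Q\sim Q'$, then $|x-y|<L$
almost everywhere in $Q\times Q'$, and $|u(x)-u(y)|\ge|c_Q-c_{Q'}|$ on at least a
quarter of $Q\times Q'$. Thus, for every nondecreasing $\varphi\ge0$,
\begin{equation}\label{eq-median}
\sum_Q\varphi(s_Q)\le CL^{-2N}\iint_{|x-y|<L}\varphi\big(|u(x)-u(y)|\big)\,dx\,dy .
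\end{equation}

Let $d_Q(x)=2N(|x-x_Q|_\infty-\rho/2)$. This function satisfies the assumptions of
Lemma~\ref{lem-profile} with $\Lambda=2N$ and $\omega=CL^{N-1}$. Let $2\chi_{n,Q}$
be given by that lemma for $W_n$, $s=2s_Q$, and $\eps=1/n$. Define
\[
v_{n,Q}=c_Q-\chi_{n,Q}\circ d_Q,\qquad v_n(x)=\max_{Q\sim Q(x)}v_{n,Q}(x).
\]
Then $v_{n,Q}=c_Q$ on $Q$, and $v_{n,Q}=c_Q-s_Q$ on every $Q'\not\sim Q$. On $Q$
we have $c_Q\le v_n\le\max_{Q'\sim Q}c_{Q'}$. So $|v_n|\le\|u\|_\infty$, and the
$v_n$ vanish outside a fixed bounded set. Using \eqref{eq-median} with
$\varphi(t)=t^p$, together with
$\int_Q|u-c_Q|^p\le2\rho^{-N}\iint_{Q\times Q}|u(x)-u(y)|^p$, we get
\begin{equation}\label{eq-close}
\sup_n\|v_n-u\|_{L^p}^p\le CL^{-N}\iint_{|x-y|<L}|u(x)-u(y)|^p\,dx\,dy .
\end{equation}
The right-hand side tends to $0$ as $k\to\infty$.

\medskip
\noindent\emph{Step 3: the energy of $v_n$.}
We claim that
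\begin{equation}\label{eq-max}
|v_n(x)-v_n(y)|\le2\max_Q|v_{n,Q}(x)-v_{n,Q}(y)|\quad\text{if }|x-y|<\rho .
\end{equation}
We may assume that $v_n(x)\ge v_n(y)$. Put $P=Q(x)$, so that $P\sim Q(y)$, and
choose $Q\sim P$ with $v_n(x)=v_{n,Q}(x)$. If $Q\sim Q(y)$, then
$v_n(y)\ge v_{n,Q}(y)$ and \eqref{eq-max} follows. Otherwise
\[
v_{n,Q}(y)=c_Q-s_Q\le c_P=v_{n,P}(x)\quad\text{and}\quad v_n(y)\ge v_{n,P}(y),
\]
whence
\[
v_n(x)-v_n(y)\le\big(v_{n,Q}(x)-v_{n,Q}(y)\big)+\big(v_{n,P}(x)-v_{n,P}(y)\big).
\]
This proves the claim.

By \eqref{eq-max}, $E_n^\rho(v_n)\le\sum_QE_n^L(2v_{n,Q})$, and only the finitely
many cubes with $s_Q\ne0$ contribute. Combining Lemma~\ref{lem-profile},
\eqref{eq-far}, \eqref{eq-conc}, and \eqref{eq-median}, we obtain
\[
\limsup_{n\to\infty}E_n(v_n)\le CL^{N-1}\sum_QV_k^+(Cs_Q)\le C\,G_k^+(Cu).
\]
In view of \eqref{eq-close}, a diagonal argument in $k$ gives the upper bound.
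\qed

\section{Proof of Theorem \ref{thm-criteria}}

\noindent\emph{Part $i)$.}
Assume \eqref{eq-crit}, and let $k\ge1$. Splitting the mass evenly during the
first $k$ generations gives
\[
V_{n,0}(2^ks)\le\sum_{j=0}^{k-1}2^j\psi_{n,j}(2^{k-j}s)+2^kV_{n,k}(s).
\]
The sum tends to $0$ by \eqref{eq-conc}. Hence $V_k^-(s)\ge c'\ell_k^{1-p}s^p$,
and so
\[
G_k^-(u)\ge c'\ell_k^{-N-p}\iint_{|x-y|<\ell_k}|u(x)-u(y)|^p\,dx\,dy .
\]
By Theorem~\ref{thm-BBM}, the right-hand side converges to
$c'K_{N,p}\Phi(u)/(N+p)$ as $k\to\infty$. Now \eqref{eq-Sob} follows from
Theorem~\ref{thm-main}.

Conversely, assume \eqref{eq-Sob} and fix $s>0$. Let $\chi_n$ be given by
Lemma~\ref{lem-profile} for $W_n$, with $k=0$, $\Lambda=1$, and $\eps=1/n$. Set
\begin{equation}\label{eq-radial}
u_n(x)=s-\chi_n(|x|-1).
\end{equation}
Choose a subsequence along which $V_{n,0}(3s)\to V_0^-(3s)$ and, by Helly's
theorem, $u_n$ converges in $L^p$ to some $u$. Along it,
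$\limsup E_n(u_n)\le CV_0^-(3s)$ by Lemma~\ref{lem-profile} and \eqref{eq-far}.
We have $u=s$ in $B_1$ and $u=0$ outside $B_2$, so $\Phi(u)\ge s^p/C$ by
Poincar\'e's inequality. Applying \eqref{eq-Sob}, with $u_n=u$ for the remaining
indices, we obtain \eqref{eq-crit}.

\medskip
\noindent\emph{Part $ii)$.}
Assume \eqref{eq-comp}. Let $|u_n|\le T$, let $u_n$ be supported in $B_R$, and let
$E_n(u_n)\le S$. Fix $s>0$ and a large $k$. For large $n$,
Theorem~\ref{thm-lower} gives
\[
\ell_k^{-N}\big|\{(x,y);\ |x-y|<\ell_k,\ |u_n(x)-u_n(y)|>Cs\}\big|
\le\frac{CS}{2^kV_{n,k}(s)} .
\]
Let $u_{n,k}(x)$ be the mean of $u_n$ over the ball of center $x$ and radius
$\ell_k$. Then
\[
\limsup_{n\to\infty}\|u_n-u_{n,k}\|_{L^1}\le Cs|B_R|+\frac{CTS}{2^kV_k^-(s)} .
\]
The right-hand side can be made arbitrarily small by choosing $s$ and then $k$.
For fixed $k$, the sequence $(u_{n,k})_n$ is relatively compact by the
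Arzel\`a--Ascoli theorem. Hence so is $(u_n)$.

Conversely, suppose that $2^kV_k^-(3s)<S$ for some $s,S>0$ and infinitely many
$k\ge3$. For each such $k$, choose $n=n_k$, increasing with $k$, such that
\[
2^kV_{n,k}(3s)<S\quad\text{and}\quad\int_{\ell_k}^\infty W_n(h,2s)\,dh\le1 .
\]
Let $\chi$ be given by Lemma~\ref{lem-profile} for $W_n$, with $\Lambda=1$ and
$\eps=2^{-k}$, and put
\[
u_{n_k}(x)=\sum_{i=0}^{2^{k-2}-1}(-1)^i\,\chi\big(|x|-1-4i\ell_k\big).
\]
Put $u_n=0$ for all other $n$. These functions take values in $[0,s]$ and vanish
outside $B_2$. If $|x-y|<\ell_k$, at most one term of the sum differs at $x$ and
$y$. Therefore $E_{n_k}(u_{n_k})\le C(S+1)$. In $B_2\setminus B_1$, the function
$u_{n_k}$ takes each of the values $0$ and $s$ on a periodic family of shells of
width $3\ell_k$ and period $8\ell_k$. So no subsequence of $(u_{n_k})$ converges
in $L^1$.

\medskip
\noindent\emph{Part $iii)$.}
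Suppose that $V_0(s)=\infty$ for all $s>0$ and that $E(u)<\infty$. By
Theorem~\ref{thm-lower}, $u(x)=u(y)$ for almost all $(x,y)$ with $|x-y|<1$. Hence
$u$ is constant. If instead $V_0(3s)<\infty$ for some $s>0$, then the function
\eqref{eq-radial} built from $W$ is not constant, and it has finite energy by
Lemma~\ref{lem-profile} and \eqref{eq-far}. \qed

\section{Proof of Proposition \ref{pro-Cantor}}

Let $(z_j)$ be admissible in the definition of $R_k(s)$. Let $a_j$ be the largest
number of the form $2^{-i}z_k$, with $i\ge0$ an integer, that does not exceed
$z_j$. Then $a_j>z_j/2$ and $a_{j+1}\in\{a_j,a_j/2\}$. So there is a cascade of
mass $z_k$ that has, in generation $j$, exactly $z_k/a_j$ intervals of mass $a_j$,
the others having mass zero. Its cost is at most $2s\sum_j\psi_j(z_j)/z_j$. This
proves the first inequality.

For the second, fix a cascade of mass $s$. We define a Markov chain
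$(I_j,z_j)_{j\ge k}$, starting with $I_k=[0,\ell_k]$ and $z_k$ uniform in $(0,s)$.
Let $I',I''$ be the halves of $I_j$, labelled so that $m_{I'}\le m_{I''}$.
\begin{itemize}
\item If $z_j<2m_{I'}$, put $z_{j+1}=z_j/2$, and let $I_{j+1}$ be $I'$ or $I''$
with equal probabilities.
\item If $z_j\ge2m_{I'}$, put $z_{j+1}=z_j-m_{I'}$ and $I_{j+1}=I''$.
\end{itemize}
In both cases $z_j/2\le z_{j+1}\le z_j$. By induction, $(I_j,z_j)$ is uniformly
distributed on the set $\{(I,z);\ j(I)=j,\ 0<z<m_I\}$, whose total length is $s$.
The assumption on $W$ gives $\psi_j(2^{-i}m)\le\alpha^i\psi_j(m)$. Hence
\[
s\,\mathbb{E}\sum_{j\ge k}\frac{\psi_j(z_j)}{z_j}
=\sum_I\int_0^{m_I}\psi_{j(I)}(z)\,\frac{dz}z
\le\frac1{1-\alpha}\sum_I\psi_{j(I)}(m_I).
\]
With probability $1/2$ we have $z_k\ge s/2$, and then $(z_j)$ is admissible for
$R_k(s)$. So the left-hand side is at least $sR_k(s)/2$. \qed

\section{Proof of Theorem \ref{thm-threshold}}\label{sec-threshold}

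\noindent\emph{Part $i)$.}
We use maximal functions as in \cite{Ng06}. Put
\[
q(x,\sigma,h)=\frac1h\Big|\int_0^h\nabla u(x+t\sigma)\cdot\sigma\,dt\Big| .
\]
Then $q=|u(x+h\sigma)-u(x)|/h$ almost everywhere. For almost every $(x,\sigma)$,
$q\to|\nabla u(x)\cdot\sigma|$ as $h\to0$. By the maximal theorem on lines,
$\sup_hq\in L^p(\mR^N\times\mS^{N-1})$. Let $h_n$ be the inverse function of
$\theta_n^p$. A change of variables gives
\[
E_n(u)=\int_{\mS^{N-1}}\int_{\mR^N}\int_0^\infty
\one_{\{q(x,\sigma,h_n(y))^p>y\}}\,dy\,dx\,d\sigma .
\]
Under (D) or (I), $h_n(y)\to0$ for every $y$. We conclude by dominated
convergence.

\medskip
In the rest of the proof we drop the index $n$ when it is fixed. Let $Y_j$ be the
image of $(\ell_j/2,\ell_j)$ under $\theta^p$, and put
$g_j(\xi)=|Y_j\cap(0,\xi^p)|$. The intervals $Y_j$ are disjoint, and
\begin{equation}\label{eq-g}
\ell_jg_j(\xi)\le\psi_j(\ell_j\xi)\le\ell_jg_j(2\xi).
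\end{equation}
Given a cascade, we call $\xi_I=m_I/|I|$ the \emph{density} of $I$.

\medskip
\noindent\emph{Part $ii)$.}
Put $S_k=\sum_{j\ge k}\ell_j|Y_j|$. We claim that
\begin{equation}\label{eq-dec}
\min\big\{\ell_k\big(\xi^p-\theta(\ell_k)^p\big),\,S_k\big\}
\le V_k(\ell_k\xi)\le\min\big\{\ell_k(2\xi)^p,\,S_k\big\}.
\end{equation}
The upper bounds follow from \eqref{eq-g}, applied to the even cascade and to a
cascade carried by one branch.

For the lower bound, fix a cascade of mass $\ell_k\xi$. Call an interval $I$ of
generation $j$ \emph{saturated} if $\xi_I\ge\theta(\ell_{j+1})$. Such an interval
costs at least $\ell_j|Y_j|$. If some infinite branch starting at $[0,\ell_k]$
consists of saturated intervals, the cost is at least $S_k$.

Otherwise, by K\"onig's lemma, the maximal unsaturated intervals form a finite
partition of $[0,\ell_k]$. Share the cost of each of their ancestors among them in
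proportion to length. A member $I$ of the partition, of generation $j$, receives
at least $\ell_j(\theta(\ell_j)^p-\theta(\ell_k)^p)$ from its ancestors. Its own
cost is at least $\ell_j(\xi_I^p-\theta(\ell_j)^p)_+$. The total cost is therefore
at least $\sum_I|I|(\xi_I^p-\theta(\ell_k)^p)$. Jensen's inequality completes the
proof of \eqref{eq-dec}.

Next, $X_k\le S_k\le2X_k$, where
\[
X_k=\int_0^{\ell_k}h\,|(\theta^p)'(h)|\,dh
=\int_0^{\ell_k}\big(\theta(h)^p-\theta(\ell_k)^p\big)\,dh .
\]
By (D), for fixed $k$ we have $X_k=\int_0^1\theta_n^p\,dh+o(1)$ as $n\to\infty$.
Hence
\[
\min\{\ell_k^{1-p}s^p,J\}\le V_k^-(s)\le2^p\min\{\ell_k^{1-p}s^p,J\}.
\]
The same bounds hold for $V_k^+$ if $\int_0^1\theta_n^p\,dh\to J$. All the
assertions now follow from Theorems~\ref{thm-main} and~\ref{thm-criteria}.

\medskip
\noindent\emph{Part $iii)$.}
We claim that, for $0<s\le\theta(1)$,
\begin{equation}\label{eq-inc}
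\frac s8\,\cK(s/4,s)\le V_0(s)\le4s\,\cK(2s,s).
\end{equation}

Fix a cascade of mass $s$ on $[0,1]$. Call an interval $I$ of generation $j$
\emph{heavy} if $\xi_I>\theta(\ell_j/2)$. The intervals of generation $j$ that are
not heavy have total mass at most $\theta(\ell_j/2)$, which tends to $0$. So the
maximal heavy intervals have total mass $s$.

Let $I$ be one of them, of generation $j$. Either $I=[0,1]$ or its parent is not
heavy, and in both cases $\xi_I\le2\theta(\ell_j)$. Define
$r_I\in(\ell_j/2,\ell_j]$ by $\theta(r_I)=\min\{\xi_I,\theta(\ell_j)\}$. Then
\[
\theta(r_I)\ge\xi_I/2\quad\text{and}\quad m_I/4\le r_I\theta(r_I)\le m_I .
\]
Starting from $I$ and always passing to the half with the larger mass, we obtain a
branch on which the density is at least $\theta(r_I)$. By \eqref{eq-g}, this
branch costs at least
\[
\sum_{i\ge j}\ell_ig_i(\theta(r_I))\ge\int_0^{r_I}h\,(\theta^p)'(h)\,dh
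\ge\frac{m_I}4\,\kappa(r_I).
\]
These branches are disjoint. The maximal heavy intervals with $\xi_I\ge s/2$ have
total mass at least $s/2$, and for them $\kappa(r_I)\ge\cK(s/4,s)$. This proves
the lower bound in \eqref{eq-inc}.

For the upper bound, let $\theta(r)\ge2s$ and $r\theta(r)\le s$. Let $i\ge0$ be
the least integer with $2^{-i}s\le r\theta(r)$, so that
$2^i\le2s/(r\theta(r))$. Split the mass evenly down to generation $i$, and then
send each of the $2^i$ pieces along a single branch. If $j<i$, then
$\ell_js>r\theta(r)\ge2rs$. Thus $\theta(\ell_j/2)\ge2s$, and generation $j$ costs
nothing by \eqref{eq-g}. Each branch costs at most
\[
\sum_{j\ge i}\psi_j(r\theta(r))\le2\int_0^rh\,(\theta^p)'(h)\,dh
=2r\theta(r)\kappa(r).
\]
The total is at most $4s\kappa(r)$, and \eqref{eq-inc} is proved.

By \eqref{eq-inc}, condition \eqref{eq-K} implies \eqref{eq-crit}. Conversely,
\eqref{eq-crit} gives $\liminf_n\cK_n(2s,s)\ge c's^{p-1}/4$ for all $s>0$. It
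suffices to prove \eqref{eq-K} for $b\ge a$. Take $n$ so large that
$\theta_n(a/4b)\ge2b$, and let $\theta_n(r)\ge a$ and $r\theta_n(r)\le b$. If
$r\theta_n(r)>a/2$, then $\theta_n(r)\ge2b$, whether $r<a/4b$ or $r\ge a/4b$.
Therefore
\[
\cK_n(a,b)\ge\min\{\cK_n(a,a/2),\,\cK_n(2b,b)\},
\]
and \eqref{eq-K} follows. We conclude by Theorem~\ref{thm-criteria}. \qed

\section{Gamma-convergence}\label{sec-Gamma}

When affine functions have bounded energy, the limit has an exact integral form.

\begin{theorem}\label{thm-Gamma}
Let $(W_n)$ be concentrating, and assume that, for some $C_0$,
\begin{equation}\label{eq-U}
\limsup_{n\to\infty}\int_0^1W_n(h,\xi h)\,dh\le C_0\,\xi^p
\quad\text{for all }\xi\ge0 .
\end{equation}
Every subsequence has a further subsequence along which
\[
E^-(u)=E^+(u)=\int_{\mR^N}f(|\nabla u|)\,dx\quad\text{for all }u\in W^{1,p}(\mR^N),
\]
for some convex function $f$ with $0\le f(\xi)\le|\mS^{N-1}|C_0\,\xi^p$. If in
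addition $p>1$ and \eqref{eq-crit} holds, this subsequence $\Gamma$-converges in
$L^p(\mR^N)$ to that functional, extended by $+\infty$ outside $W^{1,p}(\mR^N)$.
\end{theorem}

All the functionals \eqref{eq-thr} satisfy \eqref{eq-U}.

\begin{proof}
For a ball $B$ of diameter at most $1$, let $E_n(v,B)$ be the part of $E_n(v)$
over $B\times B$. We glue functions by truncation. Let $\phi$ and $\eta\ge0$ be
Lipschitz, let $\Lambda=\operatorname{Lip}\phi+\operatorname{Lip}\eta$, and put
\[
w=\max\{\phi-\eta,\min\{v,\phi+\eta\}\}.
\]
Then $|w(x)-w(y)|\le\max\{|v(x)-v(y)|,\Lambda|x-y|\}$, and $w=v$ outside
$Z=\{x\in B;\ |v-\phi|>\eta\}$. Hence
\begin{equation}\label{eq-glue}
E_n(w,B)\le E_n(v,B)+2|\mS^{N-1}|\,|Z|\int_0^1W_n(h,\Lambda h)\,dh .
\end{equation}

\noindent\emph{Step 1: definition of $f$.}
In this proof, all radii $r$ are rational and smaller than $1/2$. Set
\[
e_n(\xi,r,\eps)=|B_r|^{-1}\inf\{E_n(v,B_r);\ |v-\xi x_1|\le\eps r\text{ in }B_r\}.
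\]
By invariance, one may move the ball and replace $\xi x_1$ by any affine function
whose gradient has length $\xi$. Clearly
\begin{equation}\label{eq-mono}
e_n(\xi',r,\eps')\le e_n(\xi,r,\eps)\quad\text{if }\eps'\ge\eps+|\xi-\xi'| .
\end{equation}
Pass to a subsequence along which $e_n$ converges at every rational triple. By
\eqref{eq-mono}, $\limsup_ne_n(\xi,r,3\eps)\le\liminf_ne_n(\xi,r,\eps)$ for all
$\xi$ and $\eps$. We may thus define
\[
f(\xi)=\sup_{\eps>0}\,\liminf_{r\to0}\,\liminf_{n\to\infty}e_n(\xi,r,\eps)
=\sup_{\eps>0}\,\liminf_{r\to0}\,\limsup_{n\to\infty}e_n(\xi,r,\eps).
\]
This function is lower semicontinuous by \eqref{eq-mono}. Testing with
$v=\xi x_1$ gives $f(\xi)\le|\mS^{N-1}|C_0\,\xi^p$.

\medskip
\noindent\emph{Step 2: the lower bound.}
Let $u\in W^{1,p}$, let $u_n\to u$ in $L^p$, and let $\delta>0$. Almost every $x$
is a Lebesgue point of $f(|\nabla u|)$ at which $u$ has an approximate affine
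tangent $\phi$. Fix such an $x$, put $\xi=|\nabla u(x)|$, and choose $\eps$ with
$\liminf_r\liminf_ne_n(\xi,r,\eps)>f(\xi)-\delta$. Apply \eqref{eq-glue} in
$B=B_r(x)$ with $v=u_n$ and $\eta=\eps r$. The corresponding sets $Z_n$ satisfy
$\limsup_n|Z_n|=o(r^N)$ as $r\to0$. By \eqref{eq-U}, for all small $r$,
\[
\liminf_{n\to\infty}E_n(u_n,B)\ge\int_Bf(|\nabla u|)\,dx-2\delta|B| .
\]
By Vitali's theorem, disjoint balls of this kind cover almost all of any given
ball $B_R$. Summing over them, and letting $\delta\to0$ and then $R\to\infty$, we
get $E^-(u)\ge\int f(|\nabla u|)$.

\medskip
\noindent\emph{Step 3: the upper bound for Lipschitz functions.}
Let $u$ be Lipschitz and supported in $B_R$, and let $0<\delta<1/3$. Almost every
$x\in B_R$ is the center of arbitrarily small balls $B=B_r(x)\subset B_R$ on which
$u$ is within $\delta r$ of its tangent affine function, and for which
\[
|B|\limsup_{n\to\infty}e_n(|\nabla u(x)|,r,\delta)
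<\int_Bf(|\nabla u|)\,dx+\delta|B| .
\]
Choose finitely many disjoint such balls $B_i$, of radii $r_i$, that cover $B_R$
up to a set of measure $\delta$. For large $n$, there are functions $v_{n,i}$ on
$B_i$ with
\[
|v_{n,i}-u|\le2\delta r_i\quad\text{and}\quad
E_n(v_{n,i},B_i)\le\int_{B_i}f(|\nabla u|)\,dx+\delta|B_i| .
\]
In $B_i$, let $w_n$ be the truncation of $v_{n,i}$ with $\phi=u$ and
$\eta=(\operatorname{dist}(\cdot,\partial B_i)-\delta r_i)_+$. Elsewhere let
$w_n=u$. Then $|w_n-u|\le\delta$, and $w_n$ is supported in $B_R$. Put
$\rho=\delta\min_ir_i$, and split the pairs $(x,y)$ into three classes. Below,
$C'$ may depend on $u$, $R$, and $C_0$, but not on $\delta$ or $n$.
\begin{itemize}
\item Pairs in the same ball $B_i$ are estimated by \eqref{eq-glue}, where
$|Z|\le3N\delta|B_i|$. For large $n$, they contribute at most
$\int f(|\nabla u|)+C'\delta$ in total.
\item Pairs with $|x-y|\ge\rho$ contribute $o(1)$ as $n\to\infty$, by
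\eqref{eq-conc}.
\item For all other pairs, $w_n=u$ at both points. Such a pair contributes only if
one of its points lies in $B_R\setminus\bigcup_i(1-\delta)B_i$, a set of measure at
most $C'\delta$. By \eqref{eq-U}, these pairs contribute at most $C'\delta$ for
large $n$.
\end{itemize}
Letting $\delta\to0$, we obtain $E^+(u)\le\int f(|\nabla u|)$.

\medskip
\noindent\emph{Step 4: conclusion.}
By Steps 2 and 3, $\int f(|\nabla u|)$ coincides with $E^-$ on compactly supported
Lipschitz functions, so it is lower semicontinuous there with respect to $L^p$.
Let $u$ be such a function, with gradient $\tau z_1+(1-\tau)z_2$ in a ball. Adding
a fine sawtooth, cut off near the boundary of the ball, gives uniformly Lipschitz
functions converging to $u$. Their gradients equal $z_1$ and $z_2$ on fractions of
the ball that tend to $\tau$ and $1-\tau$. Since $f$ is locally bounded, it
follows that $z\mapsto f(|z|)$ is convex.

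Hence $f$ is continuous, and $\int f(|\nabla u|)$ is continuous on $W^{1,p}$. By
density and the lower semicontinuity of $E^+$, Step 3 extends to all of $W^{1,p}$.
The last assertion follows from Theorem~\ref{thm-criteria}.
\end{proof}

Theorem~\ref{thm-main} identifies every $\Gamma$-limit up to constants, whereas
Theorem~\ref{thm-Gamma} gives its exact form only on $W^{1,p}$. This suggests the
following question.

\begin{question}
Let $(W_n)$ be concentrating, and suppose that $E_n$ $\Gamma$-converges. Is the
limit always a free discontinuity functional, with a convex bulk density depending
on $|\nabla u|$ and a subadditive surface density depending on the size of the
jump?
\end{question}

\end{document}
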